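\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}

\begin{document}

\begin{center}{\Large\textbf{Beyond-adiabatic analysis of the quantum Townes soliton\\ and the decay of its breathing states}}\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section*{Abstract}
{\bf
We calculate the complex energies of the breathing states of $N\gg1$ two-dimensional bosons with zero-range attraction. About $0.616\sqrt N$ of these states are bound. The others can emit an atom, but their widths vanish to all orders in $1/N$. We derive these widths, including the preexponential factor. They scale as $e^{-\sigma\sqrt N}$, where $\sigma$ is a universal function of the energy equal to $1.72$ at the emission threshold, and they oscillate because the atom can leave along two interfering paths. The breathing ladder remains resolved for a number of levels of order $N^2/\ln^3N$.
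}

\tableofcontents

\section{Introduction}
\label{Sec:intro}

In the mean-field approximation attractive bosons in a plane form the Townes soliton~\cite{Chiao}, which has been observed in ultracold gases~\cite{Chen,Bakkali}. Scale invariance~\cite{PitaevskiiRosch} leaves its size arbitrary, and the size is selected by the logarithmic running of the coupling constant. On this basis Rajeev~\cite{Rajeev} and Hammer and Son~\cite{HammerSon} predicted that the ground state energy $B_N<0$ grows exponentially with $N$. The law $\ln(B_N/B_2)\simeq4N/C$, with $C=1.862$, was tested numerically by Bazak and Petrov~\cite{Bazak} and has recently been proved by Frank and Seiringer~\cite{FrankSeiringer}.

Petrov~\cite{Petrov} developed the Bogoliubov theory of the soliton. He found the next term of $\ln(B_N/B_2)$, the constant $c_1=-1.91(1)$, derived an effective action for the radius, and obtained the breathing frequency $\Omega=3.804|B_N|/\sqrt N$. The same frequency follows from the generalized Gross-Pitaevskii equation of Suchorowski and co-workers~\cite{Suchorowski}. As noted in Ref.~\cite{Petrov}, the effective action does not describe the emission of an atom, which is allowed at energies above $B_{N-1}$. Since $B_{N-1}\approx B_N/8.57$, the question concerns all breathing states with $|E|<0.117|B_N|$.

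Maki, Mohammadi, and Zhou~\cite{Maki} had earlier quantized the radial motion within a scaling ansatz and found of order $N^2$ levels. From the unstable phonons of a locally uniform gas they estimated the widths of the high-lying levels as $\Gamma\sim|E|$, which exceeds the level spacing. In classical nonlinear optics, on the other hand, a slowly evolving soliton is known to radiate exponentially weakly. This has been worked out for the collapse of the Townes soliton~\cite{Fraiman,Landman,Malkin,FibichPapanicolaou,Lushnikov} and for slow oscillations of nearly critical solitons~\cite{Malkin,Pelinovsky}. These results do not carry over to our problem. One atom takes a finite fraction of the breathing energy, so the radiation cannot be calculated on a prescribed trajectory of the radius.

In this paper we solve the emission problem at large $N$. Our main result is Eqs.~(\ref{Gamma})--(\ref{GammaJ}) for the width of any breathing level at fixed $E/B_N$. Its smooth part is
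\begin{equation}\label{Intro}
\bar\Gamma\propto N^{3/4}|E|\,e^{-\sigma\sqrt N},
\end{equation}
with the exponent and the coefficient given in Eqs.~(\ref{sigma}) and (\ref{GammaBar}). We check both against the classical theory of collapse, which becomes applicable at large amplitudes. We also find how far up the ladder the levels stay resolved. The calculation combines the hyperspherical adiabatic expansion~\cite{Macek} with Landau's method for semiclassical matrix elements~\cite{LL}, and it borrows from the theory of ionization in slowly varying fields~\cite{Keldysh,PPT}. Like the theory of Ref.~\cite{Petrov}, it is an asymptotic expansion in which corrections are estimated order by order. We do not claim mathematical bounds on the remainders.

\section{Adiabatic description}
\label{Sec:Ad}

We set $\hbar=m=1$. The Townes profile $f$ is the positive localized solution of $f''+f'/\xi+f^3=f$. We need three of its characteristics,
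\begin{equation}
C=\int_0^\infty f^2\xi\,d\xi=1.862,\qquad M_2=\int_0^\infty f^2\xi^3d\xi=2.211,\qquad A=\lim_{\xi\to\infty}\frac{f(\xi)}{K_0(\xi)}=2.81 .
\end{equation}
The last one is usually quoted as $\sqrt{\pi/2}\,A=3.52$~\cite{FibichPapanicolaou,Lushnikov}. The profile satisfies $f(\xi)=\int K_0(|\boldsymbol\xi-\boldsymbol\xi'|)f^3(\xi')d^2\xi'/2\pi$. Taking $\xi\to\infty$ and $\xi=0$ in this equation we get
\begin{equation}\label{Sums}
\int d^2\xi\,f^3(\xi)I_0(\xi)=2\pi A,\qquad\int d^2\xi\,f^3(\xi)K_0(\xi)=2\pi f(0).
\end{equation}

We take the following results from Ref.~\cite{Petrov}. A soliton of radius $R$ has the condensate wave function $\sqrt{N/2\pi C}\,f(r/R)/R$, and the coupling constant is $g\simeq-\pi C/N$. The radius moves as a particle of mass $M=NM_2/C$ in the potential
\begin{equation}\label{U}
U_N(R)=-\frac{C}{8R^2}\left(1+\ln\frac{R^2}{R_N^2}\right),
\end{equation}
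whose depth is $D_N=C/8R_N^2=|B_2|e^{4N/C+c_1}$. Apart from the symmetry modes, the Bogoliubov spectrum is a continuum starting at $U_{N-1}(R)-U_N(R)=1/2R^2$. We denote
\begin{equation}
\Delta=\ln\frac{D_N}{D_{N-1}}=\frac4C=2.148,\qquad\nu=\sqrt{\frac{32}{NM_2}}=\frac{3.804}{\sqrt N}.
\end{equation}

To calculate an exponentially small effect we need a precise definition of the slow coordinate. We define it through the hyperradius, $MR^2=\sum_i|{\bf r}_i-{\bf r}_{\rm cm}|^2$. In a scale-invariant system this variable separates exactly from the hyperangles~\cite{WernerCastin}, however fast it moves. In our case the hyperangular problem depends on $R$ only through the running coupling, whose relative change is of order $\ln(R/R_N)/N$. All nonadiabatic couplings originate from this weak dependence. In the adiabatic approximation the wave function is the lowest hyperangular eigenfunction times a radial function $\chi$, which we normalize by $\int\chi^2dR=1$ and which satisfies
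\begin{equation}\label{Radial}
\left[-\frac1{2M}\left(\partial_R^2+\frac1{4R^2}\right)+U_N(R)\right]\chi=E\chi .
\end{equation}
The next order adds to $R^2U_N$ a polynomial in $\ln(R/R_N)$ divided by $N$. Radial actions are of order $\sqrt N$, so this changes them by $O(N^{-1/2})$. Equation~(\ref{Radial}) is therefore accurate enough for preexponential factors. For the same reason we can use the same $M$ to define $R$ for $N$ and for $N-1$ atoms.

The substitutions $\chi=\sqrt R\,F(w)$, $w=\ln(8|E|R^2/C)$, and $E=-D_Ne^{-L}$ turn Eq.~(\ref{Radial}) into
\begin{equation}\label{Toda}
-\frac{\nu^2}2F''+V(w)F=LF,\qquad V(w)=e^w-1-w .
\end{equation}
This is a Toda oscillator with energy $L$ and Planck constant $\nu$. Let $w_-<w_+$ be its turning points. The levels follow from the Bohr-Sommerfeld rule (cf.\ Ref.~\cite{Maki})
\begin{equation}\label{BS}
a(L_n)=\nu\left(n+\tfrac12\right),\qquad a(L)=\frac1\pi\int_{w_-}^{w_+}\!\sqrt{2(L-V)}\,dw=L+\frac{L^2}{24}+\frac{L^3}{1728}-\frac{139L^4}{1244160}+\dots
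\end{equation}
The series is obtained, as in Ref.~\cite{Rothe}, by applying Stirling's formula to the Laplace transform $\int_0^\infty e^{-sL}a(L)dL=(s-1)!\,e^ss^{-s-3/2}/\sqrt{2\pi}$. The level spacing is
\begin{equation}\label{omega}
\omega_n=\nu|E_n|/a'(L_n).
\end{equation}
At the bottom of the well this is the frequency $\Omega$, and $L_0\simeq\nu/2$ is the zero-point correction proposed in Ref.~\cite{Petrov}.

Level $n$ is bound if $E_n<B_{N-1}$, that is, if $L_n<\Delta+\nu/2+O(1/N)$. By Eq.~(\ref{BS}) this condition reads
\begin{equation}\label{Count}
n<\frac{a(\Delta)}{\nu}+\frac{a'(\Delta)-1}2+O(N^{-1/2})=0.616\sqrt N+0.09+O(N^{-1/2}).
\end{equation}
The right-hand side is a series in $N^{-1/2}$ and grows by about $0.308/\sqrt N$ per added atom. Bound states thus appear one at a time, as conjectured in Ref.~\cite{Petrov}. Equation~(\ref{Count}) gives one excited state for $N=3$ and $N=4$, in agreement with few-body calculations~\cite{HammerSon,Platter}. From now on we consider the remaining levels, and until Sec.~\ref{Sec:Discussion} we keep $L_n$ of order one as $N\to\infty$.

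\section{Beyond-adiabatic analysis}
\label{Sec:Beyond}

We call the decaying $N$-atom state the parent and the $(N-1)$-atom soliton the daughter, and we mark daughter quantities by a tilde. In particular, $\tilde E_m=-D_{N-1}e^{-\tilde L_m}$. The wave function of an atom accompanying the daughter in its $m$th level is $\phi_m({\bf r})=\langle N-1,m|\hat\Psi({\bf r})|N\rangle$, where ${\bf r}$ is the mass-scaled Jacobi vector of the atom. Commuting the field operator $\hat\Psi$ with the Hamiltonian gives
\begin{equation}\label{Channel}
(\kappa_m^2-\nabla^2)\phi_m=j_m,\qquad j_m=-2g\langle N-1,m|\hat\Psi^\dagger\hat\Psi\hat\Psi|N\rangle,\qquad\kappa_m^2=2(\tilde E_m-E_n).
\end{equation}
In open channels $\kappa_m=-ik_m$ with $k_m>0$. Both solitons have zero angular momentum, so $j_m$ is isotropic. Far from the source the outgoing solution is $Q_mK_0(\kappa_mr)/2\pi$, and its flux gives the width,
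\begin{equation}\label{Flux}
Q_m=\int d^2r\,I_0(\kappa_mr)j_m(r),\qquad\Gamma_n=\frac14\sum_{m\ {\rm open}}|Q_m|^2 .
\end{equation}
The sum is dominated by channels within a few level spacings of their thresholds, where $|\kappa_m|R_N\sim N^{-1/4}$ (see Appendix~\ref{App:Overlap}). We restrict ourselves to these channels.

We first evaluate the source with the adiabatic wave functions. If the daughter has radius $R$, the parent has radius $\sqrt{R^2+r^2/M}$. Up to the running of the coupling, the overlap of their hyperangular functions depends only on the hyperangle, that is, on $r/R$. At leading order in $1/N$ it is obtained by replacing $\hat\Psi$ by the condensate wave function. Thus
\begin{equation}\label{AdSource}
\begin{pmatrix}\phi^{\rm ad}_m(r)\\ j^{\rm ad}_m(r)\end{pmatrix}
=\sqrt{\frac N{2\pi C}}\int_0^\infty\frac{dR}R\,\tilde\chi_m(R)\,\chi_n\!\left(\sqrt{R^2+r^2/M}\right)
\begin{pmatrix}f(r/R)\\ f^3(r/R)/R^2\end{pmatrix}.
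\end{equation}
We insert $j_m^{\rm ad}$ into Eq.~(\ref{Flux}), put $r=R\xi$, and integrate over $R$ at fixed $\xi$. The two radial functions oscillate with different wave numbers, so the integral is exponentially small. In Appendix~\ref{App:Overlap} we show that it factorizes,
\begin{equation}\label{Master}
\int_0^\infty\frac{dR}R\,\tilde\chi_m(R)\,\chi_n\!\left(R\sqrt{1+\xi^2/M}\right)I_\mu(\kappa_mR\xi)\simeq r_0\sqrt{\omega_n\tilde\omega_m}\,e^{-S_m}I_\mu(\kappa_mr_0)\,I_\mu(\xi).
\end{equation}
Here we have kept the order $\mu$ of the Bessel function free for later use, and
\begin{equation}\label{Sm}
r_0=\sqrt{\frac M{2|E_n|}},\qquad S_m=\frac1\nu\int_{\tilde L_m}^{L_n}\Theta(L)\,dL,\qquad\Theta(L)=\int_{w_+}^\infty\frac{dw}{\sqrt{2[V(w)-L]}} .
\end{equation}
The function $\Theta$ is the imaginary time in which the Toda oscillator reaches infinity. The error of Eq.~(\ref{Master}), relative to the envelope of its right-hand side, is $O(N^{-1/4}\ln N)$. With $\mu=0$ the remaining integral over $\xi$ is the first of Eqs.~(\ref{Sums}). It converges as $e^{-2\xi}$ and gives
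\begin{equation}\label{Qad}
Q_m^{\rm ad}=s_mI_0(\kappa_mr_0),\qquad s_m=A\,r_0\sqrt{2\pi N\omega_n\tilde\omega_m/C}\;e^{-S_m}.
\end{equation}

We must check that higher terms of the adiabatic series do not change this result. In a generic nonadiabatic transition they do, because the adiabatic states are singular at the complex transition point~\cite{DavisPechukas}. Here the hyperangular functions depend on $\ln(R/R_N)/N$ and are regular on the contour used in Appendix~\ref{App:Overlap}. A higher term contains at least one factor $1/N$, powers of $\ln(R/R_N)$, and powers of the adiabaticity parameter $R\dot R$, where $\dot R$ is the local radial velocity. On the part of the contour that determines the integral, $|\dot R|\simeq1/r_0$ and $|R|\le r_0$, so $|R\dot R|\lesssim1$. A higher term also replaces $f^3$ by another function of $\xi$. This function is a matrix element of three field operators and decays as $e^{-3\xi}$ up to powers of $\xi$, so its integral with $I_0(\xi)$ converges. These corrections to the source are therefore of relative order $\ln N/N$.

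There is, however, a contribution that appears in no order of the adiabatic series. To see it, let us calculate the field which the source $j_m^{\rm ad}$ creates at the origin. Since $K_0=-\partial_\mu I_\mu|_{\mu=0}$, Eq.~(\ref{Master}) also holds with $K_0(\kappa_mR\xi)$ on the left and $I_0(\kappa_mr_0)K_0(\xi)+K_0(\kappa_mr_0)I_0(\xi)$ on the right. Using both of Eqs.~(\ref{Sums}) we find
\begin{equation}\label{Origin}
\frac1{2\pi}\int d^2r\,K_0(\kappa_mr)j^{\rm ad}_m(r)=\frac{s_mf(0)}{2\pi A}I_0(\kappa_mr_0)+\frac{s_m}{2\pi}K_0(\kappa_mr_0).
\end{equation}
The first term equals $\phi_m^{\rm ad}(0)$, as follows from Eq.~(\ref{AdSource}) and from Eq.~(\ref{Master}) at $\xi=\mu=0$. It expresses the self-consistency of the adiabatic solution. The second term is an excess. Near the soliton $\phi^{\rm ad}_m$ and the field of $j_m^{\rm ad}$ satisfy the same inhomogeneous equation, so their difference is the regular free wave
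\begin{equation}\label{Incident}
\phi_m^{\rm inc}(r)=\frac{s_m}{2\pi}K_0(\kappa_mr_0)I_0(\kappa_mr).
\end{equation}

Equations~(\ref{Qad}) and (\ref{Incident}) describe the outer and inner fields of a ring source of strength $s_m$ and radius $r_0\sim\sqrt NR_N$. The atom thus detaches far outside the soliton and almost at rest. It can then move outward, or move inward and scatter off the daughter. In closed channels the wave (\ref{Incident}) is exponentially weak unless $\kappa_mr_0\lesssim1$.

The scattering problem is linear. The wavelength is much larger than $R$, and the Bogoliubov modes respond in a time $\sim R^2$, much shorter than the breathing period. The daughter therefore acts as a zero-range scatterer with instantaneous scattering length $\alpha R$. The number $\alpha$ is defined by the asymptote $\ln(r/\alpha R)$ of the isotropic Bogoliubov mode at the edge of the continuum. If this mode tends to a constant, one should put $1/\ln\alpha=0$ below.

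We write the scattered wave as $\delta Q_mK_0(\kappa_mr)/2\pi$, add it to Eq.~(\ref{Incident}), multiply by $\tilde\chi_m(R)$, and sum over $m$. The result must be proportional to $\ln(r/\alpha R)$ at small $r$. This condition gives
\begin{equation}\label{D}
\sum_{l}{\cal D}_{ml}\,\delta Q_l=s_mK_0(\kappa_mr_0),\qquad{\cal D}_{ml}=\delta_{ml}\ln\frac{\alpha\kappa_me^{\gamma_E}}2+\int dR\,\tilde\chi_m\tilde\chi_l\ln R,
\end{equation}
where $\gamma_E$ is Euler's constant. The amplitude of the parent level itself is fixed by normalization, and the feedback of the wave on this level only shifts $E_n$ by an amount of order $\Gamma_n$. The full emission amplitude is
\begin{equation}\label{Q}
Q_m=s_mI_0(\kappa_mr_0)+\sum_l({\cal D}^{-1})_{ml}\,s_lK_0(\kappa_lr_0).
\end{equation}
The off-diagonal elements of $\cal D$ are Fourier components of $\ln R(t)$ and decay exponentially with $|m-l|$. The diagonal ones are $-\frac14\ln N+O(1)$, so ${\cal D}^{-1}=O(1/\ln N)$. As a check, consider a channel that has only just opened, $k_m\to0$. The two terms in Eq.~(\ref{Q}) then cancel and leave $|Q_m|^2\propto1/\ln^2k_m$, which is the Wigner threshold law in two dimensions.

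\section{Widths of the breathing levels}
\label{Sec:Widths}

For a generic level all $|\kappa_m|r_0$ are of order $N^{1/4}$ or larger, and only open channels contribute to the sum in Eq.~(\ref{Q}). In these channels $I_0(\kappa r_0)=J_0(kr_0)$ and $K_0(\kappa r_0)=i\pi H_0^{(1)}(kr_0)/2$. The open-channel block of ${\sf S}=1+i\pi{\cal D}^{-1}$ is the unitary atom-daughter scattering matrix. Equations~(\ref{Flux}) and (\ref{Q}) then give
\begin{equation}\label{Gamma}
\Gamma_n=\frac14\sum_m\Big|h_m^*+\sum_l{\sf S}_{ml}h_l\Big|^2,\qquad h_m=\sqrt{\gamma_m}\,H_0^{(1)}(k_mr_0).
\end{equation}
Here $\gamma_m=s_m^2/4$. With the help of Eq.~(\ref{omega}) and the relation $M\nu^2=32/C$ we obtain\footnote{If the daughter is left in one of its lowest levels, the tail of $\tilde\chi_m$ should be matched to an oscillator eigenfunction. This multiplies $\gamma_m$ by the factor $\sqrt{2\pi}\,[(m+1/2)/e]^{m+1/2}/m!$ of Ref.~\cite{Furry}, which equals $1.075$ for $m=0$ and tends to one at large $m$.}
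\begin{equation}\label{gamma}
\gamma_m=\frac{8\pi A^2}{C^2}\,\frac{N|E_n|}{a'(L_n)a'(\tilde L_m)}\exp\left[-\frac2\nu\int_{\tilde L_m}^{L_n}\Theta(L)\,dL\right].
\end{equation}
Since ${\sf S}=1+O(1/\ln N)$, the leading large-$N$ result is
\begin{equation}\label{GammaJ}
\Gamma_n\simeq\sum_{m\ {\rm open}}\gamma_mJ_0^2(k_mr_0),\qquad(k_mr_0)^2=M\left(e^{L_n-\Delta-\tilde L_m}-1\right).
\end{equation}
It contains only the constants $C$, $M_2$, and $A$. Relative to the envelope of the oscillations, the errors of Eqs.~(\ref{Gamma}) and (\ref{GammaJ}) are $O(N^{-1/4}\ln N)$ and $O(1/\ln N)$, respectively. The levels (\ref{BS}) suffice to fix the phases, because an error $O(1/N)$ in $L$ changes $k_mr_0$ by $O(N^{-1/4})$. We have not calculated $\alpha$, which first enters at relative order $1/\ln^2N$.

The exponent in Eq.~(\ref{gamma}) is smallest when the atom leaves at rest, $\tilde L_m=L_n-\Delta$. Hence, to exponential accuracy, $\Gamma_n\propto e^{-\sigma(L_n)\sqrt N}$ with
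\begin{equation}\label{sigma}
\sigma(L)=\sqrt{\frac{M_2}8}\int_{L-\Delta}^L\Theta(L')\,dL' .
\end{equation}
This function decreases monotonically. In Appendix~\ref{App:sigma} we find
\begin{equation}\label{Values}
\sigma(\Delta)=1.72,\qquad\sigma(2\Delta)=1.09,\qquad\sigma(L\gg1)\simeq\frac{\pi}{C}\sqrt{\frac{M_2}L}=\frac{2.51}{\sqrt L}.
\end{equation}
The first two values correspond to $E=B_{N-1}$ and $E=B_{N-2}$. The integral in Eq.~(\ref{sigma}) accounts for the change of the breathing motion caused by the emission. Treating the trajectory $R(t)$ as prescribed amounts to replacing it by $\Delta\,\Theta(L)$, which gives $1.24$ instead of $1.72$ at the threshold. A classical field calculation thus overestimates the decay rate by an exponentially large factor.

Let us now extract the smooth part of the width at fixed $L>\Delta$. Near the threshold $\tilde L_m=L_n-\Delta-k_m^2/2|E_n|$, so that
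\begin{equation}\label{t0}
2S_m=\sigma\sqrt N+k_m^2t_0,\qquad t_0=\Theta(L_n-\Delta)/\nu|E_n| .
\end{equation}
The energies $k_m^2/2$ form a comb with spacing $\tilde\omega$. Since $\tilde\omega t_0$ is of order one, only a few lines of the comb are populated. The offset of the comb changes from level to level, and we define $\bar\Gamma$ as the average over this offset at fixed $\sigma\sqrt N$.

By unitarity Eq.~(\ref{Gamma}) equals $\frac12\sum_m|h_m|^2+\frac12{\rm Re}\sum_{ml}h_m{\sf S}_{ml}h_l$. The second term oscillates as $e^{i(k_m+k_l)r_0}$ and averages out. In the first we put $|H_0^{(1)}(kr_0)|^2=2/\pi kr_0$, and the averaging turns $\sum_m$ into $\int k\,dk/\tilde\omega$. The remaining Gaussian integral gives
\begin{equation}\label{GammaBar}
\frac{\bar\Gamma}\omega=\frac{A^2N}{4C}\,r_0\sqrt{\frac\pi{t_0}}\;e^{-\sigma\sqrt N}
=\frac{\sqrt\pi A^2N\,e^{-\sigma\sqrt N}}{C^{3/2}\sqrt{\nu\,\Theta(L-\Delta)}}
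\approx\frac{2.8\,N^{5/4}}{\sqrt{\Theta(L-\Delta)}}\,e^{-\sigma(L)\sqrt N}.
\end{equation}
The scattering matrix has dropped out, so this formula has no corrections in powers of $1/\ln N$. Together with Eq.~(\ref{omega}) it gives Eq.~(\ref{Intro}).

For $L>2\Delta$ the soliton can lose more than one atom. The Landau exponent for the simultaneous loss of $p$ atoms is Eq.~(\ref{sigma}) with $\Delta$ replaced by $p\Delta$, so such processes are exponentially slower. The daughter is now itself a resonance, but it lives exponentially longer than the parent because $\sigma(L-\Delta)>\sigma(L)$. We may therefore treat it as stable. By Eq.~(\ref{t0}) each atom carries away a kinetic energy of order $|E|/\sqrt N$. An excited soliton thus evaporates at almost constant energy and loses $\lfloor L/\Delta\rfloor$ atoms one after another. The last step is by far the slowest.

\section{Discussion}
\label{Sec:Discussion}

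At large amplitudes our result can be checked by an independent argument. In the variables $\xi=r/R$ and $\tau=\int dt/R^2$ the soliton is static, and an atom feels the inertial potential $-\beta\xi^2/2$. According to Eq.~(\ref{U}),
\begin{equation}
\beta=-R^3\ddot R=\frac C{4M}\ln\frac{R^2}{R_N^2}.
\end{equation}
For constant $0<\beta\ll1$ atoms tunnel through this inverted parabola. The rate is known from the theory of collapse~\cite{Fraiman,Landman,Malkin,FibichPapanicolaou,Lushnikov}, and in our units it reads
\begin{equation}\label{Collapse}
-\frac{dN}{d\tau}=\frac{\pi A^2N}{2C}\exp\left(-\frac\pi{2\sqrt\beta}\right).
\end{equation}

Let $R_+$ be the outer turning radius and $b=\ln(R_+^2/R_N^2)=L+w_+$. For $L\gg1$ the parameter $\beta$ stays close to $\beta_+=Cb/4M$ during the emission. Then $R=R_+/\cosh u$ with $u=\sqrt{\beta_+}\,\tau$, and $\delta\beta=\beta-\beta_+=-(2\beta_+/b)\ln\cosh u$. We include $\delta\beta$ to first order by the imaginary-time method~\cite{PPT}. An atom that leaves the barrier at time $u$ is at $\xi=\cos\varphi/\sqrt{\beta_+}$ at the complex time $u+i\varphi$, where $0<\varphi<\pi/2$. The tunneling exponent increases by
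\begin{equation}
-\beta_+^{-3/2}\,{\rm Re}\int_0^{\pi/2}\delta\beta(u+i\varphi)\cos^2\!\varphi\,d\varphi=\eta\left(2|u|+e^{-2|u|}-2\ln2\right),\qquad\eta=\frac\pi{4b\sqrt{\beta_+}},
\end{equation}
where we have expanded $\ln\cosh(u+i\varphi)$ in powers of $e^{-2|u|}$. The number of atoms lost per period is then
\begin{equation}\label{PerPeriod}
\frac{2\pi\bar\Gamma}\omega=\frac{\pi A^2N}{2C\sqrt{\beta_+}}\int_{-\infty}^\infty du\,\exp\left[-\frac\pi{2\sqrt{\beta_+}}-\eta\left(2|u|+e^{-2|u|}-2\ln2\right)\right].
\end{equation}
For $N\to\infty$ at fixed large $L$ we have $\eta\gg1$, and the integral is Gaussian:
\begin{equation}\label{Check}
\frac{2\pi\bar\Gamma}\omega=\frac{\pi A^2N\sqrt{2b}}{2C\beta_+^{1/4}}\exp\left[-\frac\pi{2\sqrt{\beta_+}}\left(1+\frac{1/2-\ln2}b+\dots\right)\right].
\end{equation}
On the other hand, we can substitute $\nu=\Delta\sqrt{8\beta_+/b}$ and the expansion (\ref{ThetaLarge}) of $\Theta$ into Eq.~(\ref{GammaBar}). The result is exactly Eq.~(\ref{Check}), with $b$ taken at $L-\Delta/2$, midway between the parent and the daughter. The two calculations agree in the exponent, in its first correction, and in the prefactor. Without the inward-moving wave the prefactor would be too small by a factor of two.

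Equation~(\ref{PerPeriod}) also tells us where the ladder ends. Energy conservation gives $(R\dot R)^2\lesssim L/N$, so the motion remains adiabatic, and Eq.~(\ref{U}) remains valid, for all $L\ll N$. This range is wider than the estimate $\ln(R/R_N)\lesssim\sqrt N$ of Ref.~\cite{Petrov}. For $L\gg N^{1/3}$ we have $\eta\ll1$. The shift of $L$ by $\Delta/2$ changes the exponent by $\eta\Delta/2$ and is now negligible, and Eq.~(\ref{PerPeriod}) becomes
\begin{equation}
\frac{2\pi\bar\Gamma}\omega=\frac{2A^2}CNb\,\exp\left(-\frac\pi C\sqrt{\frac{NM_2}b}\right).
\end{equation}
The levels begin to overlap when the exponent drops to $\ln(Nb)\simeq2\ln N$, that is, at $L_*\simeq\pi^2M_2N/(2C\ln N)^2$. This value is still much smaller than $N$. Since $a(L)\simeq(2L)^{3/2}/3\pi$ at large $L$, the number of resolved resonances is
\begin{equation}\label{Tower}
n_*\simeq\frac{\pi^2M_2^2}{48C^3}\frac{N^2}{\ln^3N}=0.156\,\frac{N^2}{\ln^3N},
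\end{equation}
up to relative corrections of order $\ln\ln N/\ln N$. All these levels are much narrower than the estimate $\Gamma\sim|E|$ of Ref.~\cite{Maki}. The reason is that the soliton stays close to the Townes profile, which has no unstable Bogoliubov modes.

The approach to the large-$N$ limit is slow, and the coefficient in Eq.~(\ref{gamma}) is large, $8\pi A^2/C^2\approx57$. The combination $57Ne^{-1.72\sqrt N}$, which sets the scale of $\Gamma/|E|$ for the first resonances, is close to one at $N=16$ and is about $2\times10^{-4}$ at $N=100$. We therefore expect long-lived resonances to appear at a few tens of atoms. We have not compared our widths with finite-$N$ calculations. A direct test would be a calculation of the atom-droplet scattering phase just above $B_{N-1}$, where the breathing levels should show up as Feshbach resonances.

\section{Summary}
\label{Sec:Summary}

We have extended the large-$N$ theory of the breathing Townes soliton beyond the atom emission threshold. The breathing states there have the complex energies $-D_Ne^{-L_n}-i\Gamma_n/2$, with $L_n$ given by Eq.~(\ref{BS}) and $\Gamma_n$ by Eqs.~(\ref{Gamma})--(\ref{GammaJ}). The widths are exponentially small in $\sqrt N$. Their exponent differs from the classical one because the loss of a single atom changes the breathing motion by a finite amount. Their prefactor is set by the tail of the Townes profile and oscillates because the atom is released on a distant ring, from which it escapes either directly or through the soliton. Only $0.616\sqrt N$ levels are bound, but of order $N^2/\ln^3N$ are narrower than their spacing.

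\appendix

\section{Radial overlap integral}
\label{App:Overlap}

Here we derive Eq.~(\ref{Master}). Let $q=\sqrt{2[V(w)-L]}$ be positive for $w>w_+$, and let $W(w,L)=\int_{w_+}^wq\,dw$. We continue these functions to the strip $w=x+iy$ with $0<y\le2\pi$, which is the upper half-plane of $R$.

In this strip ${\rm Im}\,V=e^x\sin y-y$ vanishes only if $y<\pi$ and $e^x=y/\sin y>1$. At such points $V=y\cot y-1-x<0$. Hence $q^2$ never lies on $[0,\infty)$. It follows that the strip has no turning points and that ${\rm Im}\,q>0$ throughout. For $\pi\le y\le2\pi$ we have ${\rm Im}\,q^2<0$, and therefore ${\rm Re}\,q<0$. Since ${\rm Re}\,W$ decreases monotonically along every vertical line, the WKB approximation holds in the whole strip away from the real turning points.

Following Landau~\cite{LL} we split the parent function into running waves, $\chi_n=\chi^++\chi^-$, which are complex conjugate on the real axis. We choose $\chi^+$ to be the solution that decreases with $y$. The usual normalization and connection formulas give, inside the strip,
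\begin{equation}\label{WKB}
\tilde\chi_m\simeq\sqrt{\frac{\tilde\omega_m}{2\pi\tilde v}}\,e^{-W(\tilde w,\tilde L_m)/\nu},\qquad
\chi^+\simeq i\sqrt{\frac{\omega_n}{2\pi v}}\,e^{W(w_\xi,L_n)/\nu}.
\end{equation}
Here $v=2q/\nu MR$ is the velocity under the barrier, which tends to $1/r_0$ at large $R$. In terms of $w=\ln(8|E_n|R^2/C)$ the arguments are
\begin{equation}
w_\xi=w+\ln(1+\xi^2/M),\qquad\tilde w=w+\ln(1-X^2/M),\qquad X=\kappa_mr_0,
\end{equation}
and $\tilde w+\tilde L_m=w+L_n-\Delta$.

Put $z=R/r_0$ and $z_1=1/\max(1,|X|)$. In the channels of interest $|X|\lesssim N^{1/4}$. The region $z>z_1$ then contributes at most $\exp(-{\rm const}\times N^{3/4})$ to Eq.~(\ref{Master}) and can be dropped. For the term with $\chi^+$ we deform the segment $0<z<z_1$ into the upper half-plane. The new path runs from $0$ to $z_1e^{i\pi}$ along the negative axis and then along a semicircle to $z_1$. The deformation is allowed at the origin, where $\tilde\chi_m\chi^+$ vanishes. For $\chi^-$ we use the mirror path.

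On the negative axis, $y=2\pi$, the logarithmic derivative of $|\tilde\chi_m\chi^+|$ with respect to $x$ is $-{\rm Re}(\tilde q-q)/\nu$. Up to $O(1/N)$,
\begin{equation}\label{Diff}
\tilde q-q=\frac{2\Delta\,[1-(X^2+\xi^2)z^2]}{\tilde q+q}.
\end{equation}
The numerator is positive for $|R|\lesssim R_N$, and ${\rm Re}(\tilde q+q)<0$. The integrand therefore grows monotonically through this region, and the integral is determined by $|R|\gg R_N$. There
\begin{equation}\label{Wlarge}
W(w,L)=2\sqrt2\,e^{w/2}-G(L)+\sqrt2\,(w+L+3)\,e^{-w/2}+O(w^2e^{-3w/2}).
\end{equation}
Since $\partial_LW=-\int_{w_+}^wdw/q$, the constant satisfies $G'(L)=\Theta(L)$. Using $e^{w/2}=2\sqrt2\,\Delta z/\nu$ we obtain
\begin{equation}\label{Product}
\tilde\chi_m\chi^\pm\simeq\pm\frac{i\,r_0\sqrt{\omega_n\tilde\omega_m}}{2\pi}\,e^{-S_m}\exp\left[\frac1{2z}+\frac{(X^2+\xi^2)z}2\right].
\end{equation}
The terms omitted in the exponent are of order $e^{w/2}X^4/\nu M^2$, $we^{-w/2}X^2/\nu M$, and $we^{-3w/2}/\nu$. At $|z|\sim z_1$ all of them are $O(N^{-1/4}\ln N)$ or smaller.

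Because of the opposite signs in Eq.~(\ref{Product}), the two paths join into one loop. It starts at $z=0\,e^{-i\pi}$, goes around the origin counterclockwise, and ends at $z=0\,e^{i\pi}$. In the variable $1/z$ this is Hankel's contour, and the integral is Macdonald's representation of a product of Bessel functions~\cite{Watson},
\begin{equation}
\frac1{2\pi i}\oint\frac{dz}z\exp\left[\frac1{2z}+\frac{(X^2+\xi^2)z}2\right]I_\mu(X\xi z)=I_\mu(X)I_\mu(\xi).
\end{equation}
This gives Eq.~(\ref{Master}).

It remains to show that open channels with $kR_N\sim1$ are negligible. For these channels we integrate over $\xi$ first. This gives the Fourier transform of $f^3$ at momentum $kR$, which is analytic for ${\rm Re}\,R>0$, so we can move the path up to the line $y=\pi$. There the numerator of Eq.~(\ref{Diff}) is $2\Delta(1-k^2|R|^2)$, and $|\tilde\chi_m\chi^+|$ is largest at the stationary point $kR=i$. The exponent of the amplitude is the value of ${\rm Re}[W(\tilde w,\tilde L)-W(w,L_n)]/\nu$ at this point.

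By stationarity, the derivative of this exponent with respect to $k^2$ is a positive multiple of ${\rm Re}\int e^wdw/\tilde q$, taken from the outer turning point of the daughter to the stationary point. We choose the path to go along the real axis to $w=-\infty$ and to return along $y=\pi$. The classically allowed segment contributes nothing to the real part. On the forbidden segment $\tilde q<0$ and $dw<0$. On the line $y=\pi$ we have $e^w<0$, ${\rm Re}\,\tilde q<0$, and $dw>0$. Both contributions are positive. The exponent thus increases strictly with $k$, and channels with finite $kR_N$ are exponentially weaker than those near the threshold.

\section{Evaluation of $\sigma$}
\label{App:sigma}

The outer turning point satisfies $e^{w_+}=1+b$, so that $L=b-\ln(1+b)$. The substitution $w=w_+-2\ln\cos\varphi$ in Eq.~(\ref{Sm}) gives
\begin{equation}\label{ThetaPhi}
\Theta=\sqrt2\int_0^{\pi/2}\frac{d\varphi}{\sqrt{1+b-\zeta}},\qquad\zeta(\varphi)=-2\cot^2\!\varphi\,\ln\cos\varphi\in[0,1].
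\end{equation}
This form shows that $\Theta$, and hence $\sigma$, decreases with $L$. The mean value of $\zeta$ over the interval is $2-2\ln2$. Therefore, at large $b$,
\begin{equation}\label{ThetaLarge}
\Theta=\frac\pi{\sqrt{2b}}\left[1+\frac{1/2-\ln2}b+O(b^{-2})\right].
\end{equation}

Integrating Eq.~(\ref{ThetaPhi}) with $dL=b\,db/(1+b)$ we find
\begin{equation}
\sigma(L)=\sqrt{M_2}\int_0^{\pi/2}d\varphi\left[\sqrt{1+b-\zeta}+\frac1{\sqrt\zeta}\arcsin\sqrt{\frac\zeta{1+b}}\;\right]_{b(L-\Delta)}^{b(L)} .
\end{equation}
The integrand varies slowly, and the four-point Gauss rule, which can be applied by hand, is sufficient. At its nodes $\zeta=0.9941$, $0.8658$, $0.4570$, and $0.0532$. The limits are $b(0)=0$, $b(\Delta)=3.694$, and $b(2\Delta)=6.281$. For $L=\Delta$ the integrand takes the values $0.828$, $0.782$, $0.693$, and $0.635$, which gives $\sigma=1.72$. For $L=2\Delta$ the values are $0.484$, $0.478$, $0.459$, and $0.443$, which gives $\sigma=1.09$. The same rule applied to Eq.~(\ref{ThetaPhi}) gives $\Theta(\Delta)=1.10$.

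\end{document}
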